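\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Qn}{Q^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{Sharp stability and exact bounds for hyperplane covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of hyperplanes that miss the origin and cover each remaining point of $\{0,1\}^n$ at least $k$ times. Clifton and Huang proved that $f(n,k)\ge H_nk$, with $H_n$ the $n$th harmonic number, using a weighting in which every such hyperplane has weight at most $1$. Das, Djaljapayan, Lin and Yu identified the hyperplanes of weight $1$, and showed that the rest have weight at most $1-\frac1n$.

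We prove that a hyperplane differing in at least $d$ coefficients from every hyperplane of weight $1$ has weight at most $1-\frac{d}{2n}$, where the constant $2$ is optimal. We also list all hyperplanes of weight above $1-\frac1{n-1}$, and characterise those of weight $1-O(\frac1n)$. We then find the lattice generated by the hyperplanes of weight $1$, and use it to determine $f(n,k)$ exactly for every $n$ and all $k\ge 36^n$. These results answer a question of Clifton and Huang and three questions of Das, Djaljapayan, Lin and Yu.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many hyperplanes does it take to cover every vertex of the hypercube $\Qn=\{0,1\}^n$ but one, leaving that vertex uncovered? Alon and F\"uredi~\cite{AF} showed that the answer is $n$, following earlier work of Jamison~\cite{Jam} on the corresponding problem over finite fields. Their theorem is now a standard illustration of the polynomial method, and its variants are still actively studied. Recent examples concern symmetric subsets of the cube~\cite{GKNV}, larger grids~\cite{HWW}, and covers by hyperplanes containing few vertices~\cite{Nagy}. An account of the earlier history can be found in~\cite{BBDM}.

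\subsection{Multiplicities and weights}

An \emph{almost $k$-cover} of $\Qn$ is a multiset of hyperplanes, none through the origin, such that each nonzero vertex lies on at least $k$ of them. Its minimum size $f(n,k)$ was introduced by Clifton and Huang~\cite{CH}. For fixed $k$ and large $n$ the known lower bounds are algebraic; see Sauermann and Wigderson~\cite{SW}. We consider fixed $n$ and large $k$, where the main tool is the following weighting.

\begin{defn}
A point of $\Qn$ with exactly $t\ge1$ nonzero coordinates has \emph{weight} $1/\big(t\binom nt\big)$. For $c\in\R^n$, we write $w(c)$ for the total weight of the points of $\Qn$ on $h_c=\{x:\sum_i c_ix_i=1\}$.
\end{defn}

Clifton and Huang proved that $w(c)\le1$ for all $c$. As the nonzero points have total weight $H_n=1+\frac12+\dots+\frac1n$, this gives $f(n,k)\ge\ceil{H_nk}$. They showed that this bound is asymptotically correct as $k\to\infty$, and asked whether there is an absolute constant $C$ such that $f(n,k)\le H_nk+C$ whenever $k$ is large in terms of $n$.

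Das, Djaljapayan, Lin and Yu~\cite{DDLY} obtained a stability version of the weight inequality. Call a coefficient \emph{regular} if it is an integer that is at most $1$, and call $c$ \emph{extremal} if its coefficients are all regular and have sum at least $1$.

\begin{thm}[\cite{DDLY}, Theorem 1.3 and Corollary 1.4]\label{thm:DDLY}
The $\binom{2n-1}{n}$ extremal vectors in $\R^n$ have weight $1$, and every other vector has weight at most $1-\frac1n$.
\end{thm}

They also proved that if $w(c)>1-\frac rn$, then $c$ has at most $2r^2-1$ non-integral coefficients, and they expected the truth to be $O(r)$. Exact values of $f(n,k)$ for all large $k$ were found in~\cite{CH} for $n\le5$, and in~\cite{DDLY} for $n=6$ with $k\not\equiv2,11\pmod{20}$, by computer when $n\ge4$. We are not aware of any later improvement on these results.

\subsection{Our results}

Our main theorem strengthens Theorem~\ref{thm:DDLY} in two ways: the bound improves linearly with the distance from the extremal vectors, and there is a second gap below $1-\frac1n$. Let $d(c)$ be the least number of coefficients of $c$ that must be changed to make it extremal.

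\begin{thm}\label{thm:main}
Let $n\ge2$, and suppose $c\in\R^n$ is not extremal.
\begin{enumerate}[(a)]
\item We have $w(c)\le1-\dfrac{d(c)}{2n}$.
\item If, up to the order of its coefficients, $c$ has the form
\[ (1,\dots,1,\alpha)\qquad\text{or}\qquad(1,\dots,1,\alpha,3-n-\alpha), \]
then $w(c)=1-\frac1n$. In all other cases $w(c)\le1-\frac1{n-1}$.
\end{enumerate}
\end{thm}

In every dimension, equality holds in (a) for $c=(\frac12,\dots,\frac12)$, where $d(c)=n$, and for the second family in (b) with $\alpha\notin\Z$, where $d(c)=2$.

The theorem gives the optimal form of the $O(r)$ bound predicted in~\cite{DDLY}, and a positive answer to~\cite[Question 5.1]{DDLY}. We call $h_c$ \emph{maximal} if no hyperplane missing the origin meets $\Qn$ in a proper superset of $h_c\cap\Qn$.

\begin{cor}\label{cor:main}
Let $n\ge2$. If $r\in\mathbb N$ and $w(c)>1-\frac rn$, then at most $2r-1$ coefficients of $c$ are not regular, and this is best possible for every $r\ge2$. If $h_c$ is maximal, then $w(c)=1$ or $w(c)\le1-\frac1{n-1}$.
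\end{cor}

\begin{proof}
Part (a) gives $d(c)<2r$, and $(\frac12,\dots,\frac12)\in\R^{2r-1}$ shows sharpness. The two families in (b) cover, respectively, the points $e_1,\dots,e_{n-1}$ and the points $e_1,\dots,e_{n-2},(1,\dots,1)$. These points have weight $\frac1n$ each, so nothing else is covered. The hyperplane with coefficients $(1,\dots,1,2-n)$ covers a proper superset of both sets.
\end{proof}

A bound on $d(c)$ does not by itself force the weight to be $1-O(\frac1n)$, and~\cite[Question 5.2]{DDLY} asks for a characterisation of the hyperplanes with this weight. To state one, set
\[ M(c)=\begin{cases}\min\big\{n,\ \max\{c_1,\dots,c_n,1-\sum_ic_i\}\big\}&\text{if }c\in\Z^n,\\ n&\text{otherwise,}\end{cases} \]
which measures how badly $c$ fails to be extremal. For $\lambda>0$, define the truncated sum
\[ P_\lambda(c)=|\{i:c_i=1\}|+\sum_{i:\,-\lambda<c_i<0}c_i. \]

\begin{thm}\label{thm:near}
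For non-extremal $c\in\R^n$ and $C\ge1$, consider the condition
\begin{equation}\label{eq:star}
d(c)\le C\qquad\text{and}\qquad P_{M(c)/C}(c)\ge n/C.
\end{equation}
For every $C$ there is an $r$ such that~\eqref{eq:star} implies $w(c)\ge1-\frac rn$. Conversely, for every $r$ there is a $C$ such that $w(c)\ge1-\frac rn$ and $n\ge C$ imply~\eqref{eq:star}.
\end{thm}

For example, the vector with $n/2$ coefficients $1$ and $n/2$ coefficients $-1$ has weight $1-O(\frac1n)$, but this fails once a single $-1$ is replaced by $\frac12$.

Finally, we solve the covering problem for large $k$ in every dimension. Let $\Gamma_n$ be the set of non-negative integer combinations of the point weights $1/\big(t\binom nt\big)$, $1\le t\le n$.

\begin{thm}\label{thm:covers}
For all $n\ge1$ and $k\ge36^n$,
\[ f(n,k)=\begin{cases}\ceil{H_nk}&\text{if }\ceil{H_nk}-H_nk\in\Gamma_n,\\ \ceil{H_nk}+1&\text{otherwise.}\end{cases} \]
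Moreover, the second case can only occur if $0<\ceil{H_nk}-H_nk<\frac1{2n}$.
\end{thm}

Thus the question of Clifton and Huang has a positive answer. On the other hand, \cite[Question 5.3]{DDLY}, which asks whether $f(n,k)\ge\ceil{H_nk}+2$ is possible for large $k$, has a negative one.

\paragraph{Organisation}
Section~\ref{sec:blocks} expresses the weight of a hyperplane in terms of random permutations. Theorems~\ref{thm:main} and~\ref{thm:near} are proved in Section~\ref{sec:weights}, and Theorem~\ref{thm:covers} in Section~\ref{sec:covers}, which can be read independently. We close with some open problems in Section~\ref{sec:conclusion}.

\section{Blocks, heights, and losses}\label{sec:blocks}

Like the authors of~\cite{CH,DDLY}, we work with partial sums along cyclic permutations. The argument in~\cite{DDLY} selects one suitable rotation of each cyclic permutation. We instead share the count equally among all suitable rotations, as in Feller's treatment of ladder epochs~\cite[Chapter XII]{Feller}.

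Fix $c\in\R^n$ and put $\delta(c)=1-w(c)$. We identify points of $\Qn$ with subsets of $[n]$. A \emph{word} is a sequence of distinct indices, and the \emph{sum} $c(u)$ of a word or set $u$ is the sum of the corresponding coefficients. Random permutations are always uniform, and $(N)_t=N(N-1)\cdots(N-t+1)$.

\begin{defn}
A word $u$ is \emph{low} if all its initial segments have sum at most $0$; its \emph{depth} is then $-c(u)$. A word is a \emph{climb} if all its nonempty final segments have positive sum. The empty word has both properties.

The \emph{records} of a permutation $\pi$ of $[n]$ are its nonempty initial segments that are climbs; their sums increase strictly. If the $m$th record has sum $1$, the \emph{loss} of $\pi$ is $\ell(\pi)=1-\frac1m$. If no record has sum $1$, then $\ell(\pi)=1$. The first record, if there is one, is the \emph{block} of $\pi$, and its sum is the \emph{height} of $\pi$.
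\end{defn}

The block is the shortest initial segment with positive sum. Note that $\ell(\pi)=0$ if $\pi$ has height $1$, and $\ell(\pi)\ge\frac12$ in every other case.

\begin{lem}\label{lem:loss}
The expected loss of a random permutation is $\delta(c)$.
\end{lem}

\begin{proof}
Take a set $S$ with $c(S)=1$ and $|S|=t$, and a cyclic permutation of $S$. Repeating it periodically gives partial sums $(s_i)_{i\in\Z}$ with $s_{i+t}=s_i+1$. The rotation ending at position $i$ is a climb exactly when $s_i>s_j$ for all $j<i$. Such positions exist, because $s_i\to\pm\infty$ as $i\to\pm\infty$. Suppose each period contains $m$ of them. In each of the $m$ rotations that are climbs, the records end precisely at these positions, so the whole of $S$ is the $m$th record.

Hence the sum of $1-\ell(\pi)$, over all $\pi$ having a record with underlying set $S$, is $(t-1)!(n-t)!$. This is $n!$ times the weight of $S$. Now sum over $S$.
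\end{proof}

We will often group permutations by rotation. Write a cyclic permutation $\sigma$ of $[n]$ periodically along $\Z$. For the rotation starting at position $i$, let $\ell_i$ be its loss. If it has a block, let $B_i$ be the interval of positions occupied by the block, and let $\eta_i$ be its height. Then
\begin{equation}\label{eq:cyclic}
n\,\delta(c)=\mathbb E_\sigma\sum_{i=1}^n\ell_i.
\end{equation}
If $i$ has no block, then all intervals starting at $i$, of any length, have sum at most $0$. Since blocks are climbs, they are nested:
\begin{equation}\label{eq:nest}
\text{if } j\in B_i,\text{ then $B_j$ exists and }B_j\subseteq B_i.
\end{equation}

For the next two lemmas, let $n\ge2$, and let $c^j$ denote $c$ with its $j$th coefficient deleted.

\begin{lem}\label{lem:delete}
If $c_j=0$, then $\delta(c)=\delta(c^j)$. If $c([n])\ne1$, then $n\,\delta(c)=\sum_j\delta(c^j)$.
\end{lem}

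\begin{proof}
If $c_j=0$, deleting $j$ from a permutation does not change the sequence of record sums. If $c([n])\neq1$, deleting the last entry of a permutation does not change its loss, and we condition on that entry.
\end{proof}

For a vector $c'$ with $N$ coefficients, let $G_s(c')$ be the expected number of low initial segments of depth at most $s$, including the empty one, in a random permutation of its indices. Thus $G_s(c')=\sum_u1/(N)_{|u|}$, summed over the low words $u$ of depth at most $s$.

\begin{lem}\label{lem:G}
\begin{enumerate}[(a)]
\item If $c_j\ge2$, then $n\,\delta(c)\ge G_{c_j-2}(c^j)$.
\item If $c([n])=-s\le0$, then $n\,\delta(c)\ge n\,\mathbb P(\pi\text{ is low})=G_s(c^j)$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $u$ be a low word avoiding $j$, of depth at most $c_j-2$. A permutation begins with $uj$ with probability $1/\big(n\,(n-1)_{|u|}\big)$, and it then has height at least $2$ and loss $1$. These events are disjoint for different $u$.

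For (b), the inequality holds because low permutations have loss $1$. Write a low permutation as $uv$, where $v$ is its shortest low final segment containing $j$. Then $u$ is low, avoids $j$, and has depth at most $s$. Conversely, fix such a $u$ and a cyclic permutation of the remaining indices, whose sum is at most $0$. Cutting after a largest partial sum gives a low rotation. Moreover, if a rotation $v'v''$ is low, then $v''v'$ is low if and only if $v''$ is. So exactly one rotation can serve as $v$, namely the low rotation in which $j$ comes earliest. The number of low permutations is therefore $\sum_u(n-1-|u|)!=(n-1)!\,G_s(c^j)$.
\end{proof}

\section{Hyperplanes of large weight}\label{sec:weights}

We first prove the two parts of Theorem~\ref{thm:main}, and then turn to Theorem~\ref{thm:near}.

\subsection{The proof of Theorem~\ref{thm:main}(a)}

The idea is that the blocks of any cyclic permutation form a forest, and that the degrees in this forest define an extremal vector close to $c$. For extremal $c$, this is the classical \L ukasiewicz coding of plane forests (see, for example,~\cite{Mar}).

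Fix a cyclic permutation $\sigma$, and let $a_i$ be the coefficient at position $i\in\Z$. If $B_i$ exists, then by~\eqref{eq:nest} the interval $B_i\setminus\{i\}$ splits uniquely into consecutive blocks. We call their starting positions the \emph{children} of $i$, so that
\begin{equation}\label{eq:children}
\eta_i=a_i+\sum_{j\text{ a child of }i}\eta_j.
\end{equation}
A position without a block has no children. Let $\deg(i)$ be the number of children of $i$.

No position $j$ is a child of two positions $i<i'$. Indeed, we would have $i<i'<j$, so $i'$ would lie in the block of a child of $i$ that precedes $j$. By~\eqref{eq:nest}, $B_{i'}$ would then end before $j$. By periodicity, the children of $1,\dots,n$ are therefore distinct modulo $n$. A position whose block has maximum length is not a child, so $\sum_{i=1}^n\deg(i)\le n-1$. (This is trivial if there are no blocks.) It follows that the coefficients
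\[ a_i'=1-\deg(i),\qquad 1\le i\le n, \]
form an extremal vector.

Suppose $a'_i\ne a_i$ and $\ell_i=0$. Then $\eta_i=1$, and by~\eqref{eq:children} some child of $i$ has height different from $1$. Let $j$ be the last such child. We show that $\ell_j=1$. This is clear if $\eta_j>1$, so assume $\eta_j<1$. The proper initial segments of $B_i$ have sum at most $0$, so the last child of $i$ has height at least $1$. Hence $j$ is followed by another child, whose height is $1$ by the choice of $j$. The first two records from $j$ then have sums $\eta_j<1$ and $\eta_j+1>1$, and so $\ell_j=1$.

Thus each $i\in[n]$ with $a_i'\ne a_i$ either has positive loss or has a child of loss $1$. As positive losses are at least $\frac12$,
\[ d(c)\le|\{i\in[n]:\ell_i>0\}|+|\{j\in[n]:\ell_j=1\}|\le2\sum_{i=1}^n\ell_i. \]
Averaging over $\sigma$ and applying~\eqref{eq:cyclic} gives $d(c)\le2n\,\delta(c)$, as required.

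\subsection{The proof of Theorem~\ref{thm:main}(b)}

The unit vectors and $(1,\dots,1)$ have weight $\frac1n$, and each vector in the two families covers at least $n-1$ of these points. If it is not extremal, its weight is therefore exactly $1-\frac1n$, by Theorem~\ref{thm:DDLY}. When $n=2$, every vector of positive weight lies in one of the families, so we may take $n\ge3$. We use the following estimate.

\begin{claim}
Let $c'$ consist of $N$ regular coefficients, and let $s\ge0$ be an integer. Then $G_s(c')\ge1+\frac1N$ provided that either
\begin{enumerate}[(i)]
\item $c'$ has a negative coefficient and its sum is at least $-s$, or
\item $c'$ has at least two negative coefficients and its sum is $-s-1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Suppose a permutation starts with a negative coefficient and has a nonempty initial segment of sum at least $-s$. The shortest such segment has length $1$ or sum exactly $-s$, and so it is low. It thus suffices to show that this happens with probability at least $\frac1N$, which is immediate under (i). Under (ii), cut any cyclic permutation just before each negative coefficient. This gives at least two arcs, one of which has sum at most $-1$. The rotation ending with that arc has the required property.
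\end{proof}

Now let $c$ be non-extremal with $\delta(c)<\frac1{n-1}$, that is,
\begin{equation}\label{eq:small}
n\,\delta(c)<1+\tfrac1{n-1}.
\end{equation}
By Lemma~\ref{lem:delete} and Theorem~\ref{thm:DDLY} in dimension $n-1$, no coefficient of $c$ is zero. By part (a), $d(c)<\frac{2n}{n-1}\le3$, so at most two coefficients are not regular. There are three cases.

\paragraph{Case (1)} All coefficients are regular.

Here $c([n])=-s\le0$. Choose $j$ with $c_j<0$. If $c^j$ had a negative coefficient, then Lemma~\ref{lem:G}(b) and part (i) of the claim would contradict~\eqref{eq:small}. Hence $c^j=(1,\dots,1)$, and $c$ lies in the first family.

\paragraph{Case (2)} Some coefficient is not regular, and $c([n])\ne1$.

By Lemma~\ref{lem:delete}, some $j$ has $\delta(c^j)<\frac1{n-1}$. Then $c^j$ is extremal, and so $c_j$ is not regular. Consider a permutation beginning with $uj$, where $u$ is low of depth $0$. Either its height is $c_j>1$, or all its partial sums from $j$ onwards are non-integral. In both cases its loss is $1$. Hence $n\,\delta(c)\ge G_0(c^j)$, and part (i) of the claim again forces $c^j=(1,\dots,1)$.

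\paragraph{Case (3)} Some coefficient is not regular, and $c([n])=1$.

First suppose $c\in\Z^n$. A permutation starting with a coefficient larger than $1$ has loss $1$, so by~\eqref{eq:small} there is exactly one such coefficient, say $c_j$. The sum of $c^j$ is $-(c_j-2)-1$. By Lemma~\ref{lem:G}(a) and part (ii) of the claim, $c^j$ has only one negative coefficient. Thus $n-2$ coefficients equal $1$, and $c$ lies in the second family.

Otherwise exactly two coefficients, say $c_1$ and $c_2$, are non-integral, and $c_1+c_2\in\Z$. Replace them with $A$ and $c_1+c_2-A$, for a very large integer $A$. The old and new hyperplanes contain no vertex with $x_1\ne x_2$, and contain the same vertices with $x_1=x_2$, so they have the same weight. Applying the previous paragraph to the new vector gives $c_3=\dots=c_n=1$, and again $c$ lies in the second family.

\medskip
Theorem~\ref{thm:main} is now proved.

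\subsection{Hyperplanes of weight $1-O(1/n)$}

For Theorem~\ref{thm:near} we need to count low words more accurately. Call a nonempty low word \emph{prime} if none of its proper nonempty final segments is low. Every low word factors uniquely into primes, by cutting at the start of each low final segment. In particular:
\begin{equation}\label{eq:unique}
\text{for each $m$, a word has at most one final segment that is a product of $m$ primes.}
\end{equation}
A word has no nonempty low final segment precisely when its partial sums, including the empty one, attain their maximum only at the end, that is, when it is a climb. So the primes are exactly the words $iv$ in which $v$ is a climb with $c(v)\le-c_i$. The depth of such a prime lies in $[0,-c_i]$.

The next lemma is a version of the known description of ancestral lines in random trees with given degrees; compare~\cite{BM,Mar}.

\begin{lem}\label{lem:primes}
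Let $c$ consist of $N$ regular coefficients. Fix distinct indices $i_1,\dots,i_m$ and integers $y_1,\dots,y_m$ with $0\le y_t\le-c_{i_t}$. Consider the products $u$ of $m$ primes in which, for each $t$, the $t$th prime starts with $i_t$ and has depth $y_t$. Then $\sum_u1/(N)_{|u|}\le1/(N)_m$, with equality if the sum of $c$ is non-negative.
\end{lem}

\begin{proof}
These words are $i_1v_1\cdots i_mv_m$, where $v_t$ is a climb of sum $x_t=-c_{i_t}-y_t$. Put $X=\sum_tx_t$. Partial sums are integers and rise by at most $1$ at each step, so a climb of sum $X$ splits uniquely into climbs of sums $x_1,\dots,x_m$. Hence $u\mapsto v=v_1\cdots v_m$ is a bijection onto the climbs of sum $X$ on the other $N-m$ indices, and $(N)_{|u|}=(N)_m(N-m)_{|v|}$. Finally, $\sum_v1/(N-m)_{|v|}$ is the probability that the partial sums of a random permutation of those indices reach $X$. This equals $1$ if the sum of $c$ is non-negative, as those indices then have sum at least $X$.
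\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Write $M=M(c)$ and $\lambda=M/C$, and note that $1\le M\le n$. Let $E_0$ be a set of $d(c)$ indices whose coefficients can be changed to make $c$ extremal. We may change them all to $1$, so by minimality none of them is already $1$. The coefficients outside $E_0$ are regular and have sum at least $1-d(c)$.

\medskip\noindent\emph{Sufficiency.}
Assume~\eqref{eq:star}. By taking $r\ge2C+2$, we may suppose $n\ge2C+2$. We first show that
\begin{equation}\label{eq:Gbound}
G_{(C+1)M}(c')=O_C(1)
\end{equation}
whenever $c'$ has only regular coefficients, has sum at least $-(C+1)n$, and is obtained from $c$ by deleting some coefficients different from $1$.

Let $c'$ have $N$ coefficients. Set $\theta=2C(C+2)/\lambda$ and $g_i=\sum_{y=0}^{-c_i}e^{-\theta y}$. Then $g_i=0$ if $c_i=1$, and $g_i\le1+\min\{|c_i|,1/\theta\}$ if $c_i\le0$. The negative coefficients of $c'$ have total absolute value at most $(C+2)n$, so at most $(C+2)n/\lambda$ of them are at most $-\lambda$. Since $P_\lambda(c')\ge P_\lambda(c)$, summing over the indices of $c'$ gives
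\[ \sum_i(1-g_i)\ge P_\lambda(c')-\frac{(C+2)n}{\lambda\theta}\ge\frac n{2C}. \]
The average of the $g_i$ is thus at most $1-\frac1{2C}$. By Lemma~\ref{lem:primes} and Maclaurin's inequality,
\[ e^{-\theta s}G_s(c')\le\sum_{u\text{ low}}\frac{e^{\theta c(u)}}{(N)_{|u|}}\le\sum_{m=0}^N\binom Nm^{-1}\sum_{|I|=m}\prod_{i\in I}g_i\le\sum_{m\ge0}\Big(1-\frac1{2C}\Big)^m=2C. \]
As $\theta M$ depends only on $C$, this proves~\eqref{eq:Gbound}.

Now let $E=E_0$ if $M=n$, and let $E=\{j:c_j\ge2\}$ if $M<n$. In either case $|E|\le C$. Let $c'$ consist of the $N\ge n/2$ coefficients outside $E$. Consider the event that, for some $j\in E$, the indices outside $E$ that precede $j$ in $\pi$ form a low word of depth at most $(C+1)M$. Call this event $\mathcal A$. It has probability at most $|E|\,G_{(C+1)M}(c')/(N+1)$.

If $M=n$, then $c'$ has sum at least $1-C$, so~\eqref{eq:Gbound} applies, and all words in $c'$ have sum at least $-(C+1)M$. A block made of regular coefficients has height $1$. So if $\ell(\pi)>0$, then the segment before the first member of $E$ is low, and $\mathcal A$ occurs. Hence $\delta(c)=O_C(1/n)$.

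If $M<n$, then $c$ is integral, its coefficients are at most $M$, and its sum is at least $1-M$. Hence $c'$ has sum at least $-(C+1)M$, and~\eqref{eq:Gbound} applies again. If $\ell(\pi)>0$, then either the block of $\pi$ ends with a member of $E$, or $\pi$ is low. In the first case, deleting the members of $E$ from the block leaves a low word of depth at most $CM$, so $\mathcal A$ occurs. In the second case, deleting them from $\pi$ leaves a low permutation for $c'$. This requires $c'$ to have sum $-s\le0$, and so to have a coefficient $c_j\le0$. By Lemma~\ref{lem:G}(b) it has probability $G_s((c')^j)/N$, which is $O_C(1/n)$ by~\eqref{eq:Gbound}. Once more $\delta(c)=O_C(1/n)$.

\medskip\noindent\emph{Necessity.}
Assume $n\,\delta(c)\le r$, where we may take $r\in\mathbb N$. By Theorem~\ref{thm:main}, $d(c)\le2r$. Put $K=2^{4r+3}r$, take $C$ sufficiently large in terms of $r$, and let $n\ge C$. Suppose for a contradiction that $P_\lambda(c)<n/C$.

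Adding fewer than $d(c)$ indices with negative coefficients to $E_0$, we obtain a set $E$ with $1\le|E|\le4r$ such that the vector $c'$ of the other $N\ge n/2$ coefficients has non-negative sum. Let $J=\{i\notin E:c_i\le-\lambda\}$. Since $P_\lambda(c')$ is the sum of $c'$ plus $\sum_{i\in J}|c_i|$, we have
\[ |J|\le P_\lambda(c')\le P_\lambda(c)+|E|\lambda\le(4r+1)n/C. \]
The number of integer pairs $(i,y)$ with $i\notin E\cup J$ and $0\le y\le-c_i$ is therefore
\[ \sum_{i\notin E\cup J}(1-c_i)=N-|J|-P_\lambda(c')\ge N-(8r+2)n/C. \]
Every such pair has $y<\lambda$, and each $i$ lies in at most $\lambda+1\le2n/C$ pairs. As $C$ is large, for each $m\le8rK$ there are at least $N^{2m}/2$ sequences of $2m$ pairs with distinct indices.

By Lemma~\ref{lem:primes} and~\eqref{eq:unique}, with probability at least $\frac12$ a random permutation of $[n]\setminus E$ ends with $2m$ primes, each of depth less than $\lambda$. Exchanging the first $m$ of these primes with the last $m$ preserves probability. So with probability at least $\frac14$ the permutation ends with a word in $U_m$, the set of words on $[n]\setminus E$ of length at most $N/2$ that are products of $m$ primes of depth less than $\lambda$. For $t\le N/2$ we have
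\[ \frac{(N)_t}{(n-1)_t}=\prod_{i=1}^{|E|-1}\frac{N+i-t}{N+i}\ge2^{1-4r}, \]
and consequently
\begin{equation}\label{eq:Um}
\sum_{u\in U_m}\frac1{(n-1)_{|u|}}\ge2^{-4r-1}\qquad(1\le m\le8rK).
\end{equation}

Suppose first that $c\in\Z^n$. The sets $U_1,\dots,U_K$ are disjoint, and their words have integer depth less than $K\lambda\le M/2$. If $1-c([n])\ge M$, this depth is at most $-c([n])$, and we apply Lemma~\ref{lem:G}(b) with any $j\in E$. Otherwise, as $c$ is not extremal, some $j$ has $c_j\ge\max\{M,2\}$. Then $j\in E$, the depth is at most $c_j-2$, and we apply Lemma~\ref{lem:G}(a). Either way,~\eqref{eq:Um} gives $n\,\delta(c)\ge K2^{-4r-1}>r$, a contradiction.

Suppose instead that $c$ has $q\ge1$ non-integral coefficients. Their indices $j_1,\dots,j_q$ lie in $E$. Split each $u\in U_{2Kq}$ as $u_1\cdots u_q$, with $2K$ primes in each part. A random cyclic permutation of $[n]$ contains all of $u_1j_1,\dots,u_qj_q$ as arcs with probability $1/(n-1)_{|u|}$, and by~\eqref{eq:unique} these events are disjoint for different $u$. We will show that each such cyclic permutation has $\sum_{i=1}^n\ell_i\ge K/2$. Then~\eqref{eq:cyclic} and~\eqref{eq:Um} give $n\,\delta(c)\ge K2^{-4r-2}>r$, the final contradiction.

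For each position $j\in\Z$ holding a non-integral coefficient, let $i_1(j)>\dots>i_{2K}(j)$ be the starting positions of the $2K$ primes just before it. They are distinct modulo $n$, and each interval $[i_t(j),j-1]$ is low and has only integral coefficients. If some $i_K(j)$ has no block, then neither does $i_t(j)$ for $K<t\le2K$, which gives $K$ positions of loss $1$.

Otherwise, choose $j$ so that $B=B_{i_K(j)}$ is as short as possible. Certainly $j\in B$. If $B$ contained another position $j'$ with a non-integral coefficient, then $j<i_K(j')<j'$, and by~\eqref{eq:nest} the block of $i_K(j')$ would be shorter than $B$. So $j$ is the only such position in $B$. The blocks of $i_1(j),\dots,i_K(j)$ lie in $B$ and contain $j$, so their heights are non-integral. This gives $K$ positions of loss at least $\frac12$, and completes the proof.
\end{proof}

\section{Optimal almost $k$-covers}\label{sec:covers}

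We now prove Theorem~\ref{thm:covers}. We first solve the covering problem with negative multiplicities allowed, and then make the multiplicities non-negative using the fractional cover of Clifton and Huang. This general strategy goes back to Gomory~\cite{Gom} in integer programming, and to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wil} in design theory. The main task is to identify the relevant lattice.

\subsection{The lattice of extremal hyperplanes}

Let $V$ be the group of functions $g\colon\Qn\to\Z$ with $g(0)=0$. The monomials $x^T=\prod_{i\in T}x_i$, for $\emptyset\ne T\subseteq[n]$, form a basis of $V$. Let $w(S)$ denote the weight of the point $S$, and put $w(g)=\sum_{S\ne\emptyset}g(S)w(S)$. Since $w(S)=\int_0^1p^{|S|-1}(1-p)^{n-|S|}\,dp$, the binomial theorem gives
\begin{equation}\label{eq:beta}
w(x^T)=\sum_{S\supseteq T}w(S)=\frac1{|T|}\qquad\text{and}\qquad\sum_{T\supseteq S}\frac{(-1)^{|T|-|S|}}{|T|}=w(S).
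\end{equation}
In particular $w(V)=\frac1{L_n}\Z$, where $L_n=\operatorname{lcm}(1,\dots,n)$.

Let $\Lambda\le V$ be generated by the indicator functions of the hyperplanes $h_c$ with $c$ extremal. Every element of $\Lambda$ has integer weight, and this turns out to be the only restriction.

\begin{prop}\label{prop:lattice}
We have $\Lambda=\{g\in V:w(g)\in\Z\}$.
\end{prop}

\begin{proof}
The right-hand side contains $\Lambda$ and has index $L_n$ in $V$, so it suffices to show that $[V:\Lambda]\le L_n$.

For $A\subseteq[n]$ and $0\le j\le|A|$, let $\varphi_{A,j}$ be the indicator function of $\sum_{i\in A}x_i=j$. It is a multilinear polynomial in the variables from $A$, in which $x^A$ has coefficient $(-1)^{|A|-j}\binom{|A|}j$. For $A\ne\emptyset$ and $b\notin A$, the hyperplane $\sum_{i\in A}x_i+(1-j)x_b=1$ is extremal, and its indicator function is $(1-x_b)\varphi_{A,1}+x_b\varphi_{A,j}$. Taking differences,
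\begin{equation}\label{eq:relation}
x_b(\varphi_{A,j}-\varphi_{A,j'})\in\Lambda\qquad\text{for all }0\le j,j'\le|A|.
\end{equation}

Let $\Lambda_t$ be generated by $\Lambda$ and the monomials $x^T$ with $1\le|T|\le t$. Then $\Lambda_n=V$, and $\Lambda_1=\Lambda$ because the hyperplanes $x_i=1$ are extremal. Fix $2\le t\le n$.

We first show that $\Lambda_t/\Lambda_{t-1}$ is cyclic. Let $T=B\cup\{b\}$ and $T'=B\cup\{b'\}$ be distinct $t$-sets with $|B|=t-1$. Applying~\eqref{eq:relation} with $A=T'$, $j=0$ and $j'=t$ gives
\[ x_b(1-x_{b'})\prod_{i\in B}(1-x_i)-x^{T\cup T'}\in\Lambda. \]
Subtracting the same expression with $b$ and $b'$ exchanged, we find $(x_b-x_{b'})\prod_{i\in B}(1-x_i)\in\Lambda$. Hence $x^T-x^{T'}\in\Lambda_{t-1}$. Any two $t$-sets are linked by a sequence of such exchanges, so any one monomial $x^T$ of degree $t$ generates $\Lambda_t/\Lambda_{t-1}$.

Next apply~\eqref{eq:relation} with $b\in T$, $A=T\setminus\{b\}$ and $j'=j-1$. By Pascal's rule the coefficient of $x^T$ is $\pm\binom tj$, so $\binom tjx^T\in\Lambda_{t-1}$ for $1\le j\le t-1$. By a theorem of Ram~\cite{Ram}, the greatest common divisor of $\binom t1,\dots,\binom t{t-1}$ is $p$ if $t$ is a power of a prime $p$, and is $1$ otherwise. In other words, it equals $L_t/L_{t-1}$. Therefore $[\Lambda_t:\Lambda_{t-1}]\le L_t/L_{t-1}$, and multiplying over $t$ gives $[V:\Lambda]\le L_n$.
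\end{proof}

\subsection{Constructing optimal covers}

\begin{prop}\label{prop:upper}
Let $k\ge36^n$, and let $m$ be an integer with $m-H_nk\in\Gamma_n$ and $m-H_nk<2$. Then $\Qn$ has an almost $k$-cover consisting of $m$ hyperplanes of weight $1$.
\end{prop}

\begin{proof}
We begin with the hyperplanes whose coefficients are $0$ or $1$. Their indicator functions are $\varphi_{A,1}=\sum_{\emptyset\ne T\subseteq A}(-1)^{|T|-1}|T|\,x^T$ for $A\neq\emptyset$, and M\"obius inversion gives
\[ |T|\,x^T=\sum_{\emptyset\ne A\subseteq T}(-1)^{|A|-1}\varphi_{A,1}. \]
Hence every $g=\sum_T\hat g(T)x^T\in V$ can be written as
\[ g=\sum_{A\ne\emptyset}y_A(g)\,\varphi_{A,1},\qquad\text{where}\quad y_A(g)=(-1)^{|A|-1}\sum_{T\supseteq A}\frac{\hat g(T)}{|T|}. \]
The numbers $y_A(g)$ are integers whenever $g\in L_nV$. The function $\one=1-\prod_i(1-x_i)$, which equals $1$ away from the origin, has $y_A(\one)=w(A)$ by~\eqref{eq:beta}. This is the fractional cover from~\cite{CH}. In general, substituting $\hat g(T)=\sum_{S\subseteq T}(-1)^{|T|-|S|}g(S)$ and using~\eqref{eq:beta} gives $y_A(g)=\sum_S\pm\,w(A\cup S)g(S)$. Each superset of $A$ arises as $A\cup S$ for $2^{|A|}$ sets $S$, so
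\begin{equation}\label{eq:ybound}
|y_A(g)|\le\frac{2^{|A|}}{|A|}\|g\|_\infty=2^{|A|}\binom n{|A|}w(A)\|g\|_\infty\le3^nw(A)\|g\|_\infty.
\end{equation}

Since $m-H_nk\in\Gamma_n$, there is a non-negative $s\in V$ with $w(s)=m-H_nk$. Every point has weight at least $1/L_n$, so $\|s\|_\infty\le2L_n$. The function $k\one+s$ has weight $m$, so by Proposition~\ref{prop:lattice} it is an integer combination of the $\binom{2n-1}n\le4^n$ extremal indicator functions. Replace each multiplier by its residue in $\{0,\dots,L_n-1\}$, and call the resulting function $z$. Then $0\le z\le4^nL_n$, and $g=k\one+s-z$ lies in $L_nV$.

Hanson~\cite{Han} proved that $L_n<3^n$, so $\|s-z\|_\infty\le12^n$. By~\eqref{eq:ybound}, the integers $y_A(g)$ satisfy
\[ y_A(g)=k\,w(A)+y_A(s-z)\ge(k-36^n)\,w(A)\ge0. \]
Thus $k\one+s=z+g$ is a non-negative integer combination of extremal indicator functions. As $s\ge0$, the corresponding hyperplanes form an almost $k$-cover. They each have weight $1$, so there are $w(k\one+s)=m$ of them.
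\end{proof}

\subsection{A matching lower bound}

It remains to show that hyperplanes of smaller weight cannot help. The reason is that all the gaps of $\Gamma_n$ in $\frac1{L_n}\Z$ lie below the stability gap $\frac1n$. We prove this with the reduction used by Brauer~\cite{Bra} for the Frobenius problem.

\begin{lem}\label{lem:semigroup}
Every $\gamma\in\frac1{L_n}\Z$ with $\gamma\ge\frac1{2n}$ lies in $\Gamma_n$.
\end{lem}

\begin{proof}
Let $\nu_t=t\binom nt$, $q=\ceil{n/2}$ and $D_t=\operatorname{lcm}(\nu_t,\dots,\nu_q)$. The point weights generate $w(V)$ and $\nu_t=\nu_{n+1-t}$, so $D_1=L_n$. For $t<q$, the identity $(n-t)\nu_t=t\nu_{t+1}$ shows that $D_t$ divides $tD_{t+1}$. Hence the quotient of $\frac1{D_t}\Z$ by $\frac1{D_{t+1}}\Z$, which is generated by $1/\nu_t$, has order at most $t$.

For $t=1,\dots,q-1$ in turn, we can therefore subtract at most $t-1$ copies of $1/\nu_t$ from $\gamma$ so that the remainder lies in $\frac1{D_{t+1}}\Z$. The final remainder is a multiple of $1/\nu_q$, and we need only check that it is non-negative. The amount subtracted is at most $\sum_{t=2}^{q-1}(t-1)/\nu_t$. The ratio of consecutive terms here is $\frac{t^2}{(t-1)(n-t)}$ with $2\le t\le q-2$, which is at most $1$ as $n-t\ge t+2$. So the sum has at most $\frac{n-1}2$ terms, each at most $\frac1{n(n-1)}$, and it is at most $\frac1{2n}\le\gamma$.
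\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\mathcal H$ be any almost $k$-cover, and write the sum of its indicator functions as $k\one+s$, with $s\ge0$. Taking weights gives the identity
\[ |\mathcal H|-H_nk=w(s)+\sum_{h_c\in\mathcal H}\big(1-w(c)\big), \]
which also underlies~\cite[Theorem 4.1]{DDLY}. By definition $w(s)\in\Gamma_n$. Each term $1-w(c)$ lies in $\frac1{L_n}\Z$, and by Theorem~\ref{thm:DDLY} it is either $0$ or at least $\frac1n$. By Lemma~\ref{lem:semigroup}, it lies in $\Gamma_n$ as well. Hence $f(n,k)-H_nk\in\Gamma_n$, which gives the lower bound in both cases.

For the upper bound, let $\gamma=\ceil{H_nk}-H_nk\in\frac1{L_n}\Z$. If $\gamma\in\Gamma_n$, apply Proposition~\ref{prop:upper} with $m=\ceil{H_nk}$. If not, Lemma~\ref{lem:semigroup} shows that $0<\gamma<\frac1{2n}$ and that $\gamma+1\in\Gamma_n$, and we take $m=\ceil{H_nk}+1$.
\end{proof}

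\begin{remark}
The formula is easy to evaluate; in these examples $k\ge36^n$. For $n=5$, the set $60\,\Gamma_5$ is generated by $2$ and $3$, which explains the exceptional class $k\equiv7\pmod{60}$ found in~\cite{CH}. The numbers $H_6=\frac{49}{20}$, $H_7=\frac{363}{140}$ and $H_8=\frac{761}{280}$ are multiples of the point weights $\frac1{60}$, $\frac1{140}$ and $\frac1{280}$ respectively. So $f(n,k)=\ceil{H_nk}$ for $n\in\{6,7,8\}$, including the two residue classes for $n=6$ left open in~\cite{DDLY}. For $n=9$, we have $H_9=3-\frac{431}{2520}$, and $2520\,\Gamma_9$ is generated by $4$ and $5$. The extra hyperplane is then needed exactly when $431k\equiv1,2,3,6,7$ or $11\pmod{2520}$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have bounded the weight of a hyperplane in terms of its distance from the extremal ones, described the hyperplanes of weight close to $1$, and determined $f(n,k)$ for large $k$. Two natural problems are left open by our arguments.

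\paragraph{Intermediate distances}
Theorem~\ref{thm:main}(a) is attained when $d(c)=2$ and when $d(c)=n$. In between, the vector with $d$ coefficients equal to $2$ and the rest equal to $1$ has weight $1-\frac dn$. Our bound on $1-w(c)$ is therefore within a factor of $2$ of the best possible for every $d$.

\begin{ques}
What is the largest weight of a vector $c\in\R^n$ with $d(c)=d$, when $2<d<n$?
\end{ques}

\paragraph{Smaller multiplicities}
The lower bound in Theorem~\ref{thm:covers} holds for every $k$, but the upper bound needs $k$ to grow with $n$, since $f(n,k)\ge n$. We have not tried to optimise the constant $36$. Our method does need $k$ to be exponentially large, because it perturbs a fractional cover with exponentially small multiplicities.

\begin{ques}
Does $f(n,k)\le\ceil{H_nk}+1$ hold for all $k\ge k_0(n)$, for some function $k_0(n)=2^{o(n)}$?
\end{ques}

\begin{thebibliography}{99}
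\bibitem{AF} N.~Alon and Z.~F\"uredi, Covering the cube by affine hyperplanes, \emph{European J. Combin.} 14 (1993), 79--83.
\bibitem{BBDM} A.~Bishnoi, S.~Boyadzhiyska, S.~Das and T.~M\'esz\'aros, Subspace coverings with multiplicities, \emph{Combin. Probab. Comput.} 32 (2023).
\bibitem{Bra} A.~Brauer, On a problem of partitions, \emph{Amer. J. Math.} 64 (1942), 299--312.
\bibitem{BM} N.~Broutin and J.-F.~Marckert, Asymptotics of trees with a prescribed degree sequence and applications, \emph{Random Structures Algorithms} 44 (2014), 290--316.
\bibitem{CH} A.~Clifton and H.~Huang, On almost $k$-covers of hypercubes, \emph{Combinatorica} 40 (2020), 511--526.
\bibitem{DDLY} S.~Das, V.~Djaljapayan, Y.-C.~R.~Lin and W.-H.~Yu, Stability for hyperplane covers, arXiv:2306.07574 (2023).
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
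\bibitem{GKNV} A.~Ghosh, C.~Kayal, S.~Nandi and S.~Venkitesh, On higher multiplicity hyperplane and polynomial covers for symmetry preserving subsets of the hypercube, arXiv:2307.16881 (2023).
\bibitem{Gom} R.~E.~Gomory, On the relation between integer and noninteger solutions to linear programs, \emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965), 260--265.
\bibitem{GJ} J.~E.~Graver and W.~B.~Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{Han} D.~Hanson, On the product of the primes, \emph{Canad. Math. Bull.} 15 (1972), 33--37.
\bibitem{HWW} Z.~Huang, M.~Wang and S.~Wang, Covering hypercube $mB^n$, arXiv:2603.14262 (2026).
\bibitem{Jam} R.~E.~Jamison, Covering finite fields with cosets of subspaces, \emph{J. Combin. Theory Ser. A} 22 (1977), 253--266.
\bibitem{Mar} C.~Marzouk, On scaling limits of random trees and maps with a prescribed degree sequence, arXiv:1903.06138 (2019).
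\bibitem{Nagy} Z.~L.~Nagy, Small Boolean sections in Alon--F\"uredi covers, arXiv:2607.26301 (2026).
\bibitem{Ram} B.~Ram, Common factors of $n!/m!(n-m)!$ $(m=1,2,\dots,n-1)$, \emph{J. Indian Math. Club} 1 (1909), 39--43.
\bibitem{SW} L.~Sauermann and Y.~Wigderson, Polynomials that vanish to high order on most of the hypercube, \emph{J. Lond. Math. Soc.} 106 (2022), 2379--2402.
\bibitem{Wil} R.~M.~Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.
\end{thebibliography}

\end{document}
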